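\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Strict singularity by an extremal argument]
{Strict singularity of multiplication operators by an extremal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By perturbing an almost extremal operator once, we obtain a short proof that
$T\mapsto ATB$ is strictly singular on $\mathcal L(\ell_q,\ell_p)$ whenever
$1<p<q<\infty$ and $A,B\in\mathcal L(\ell_p,\ell_q)$. The method also applies
to multiplication operators on $\mathcal L(L_p)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Two bounded linear operators $A$ and $B$ between Banach spaces determine a
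multiplication operator $L_AR_B\colon T\mapsto ATB$, defined on the bounded
operators $T$ for which the product makes sense. A recurring question is which
properties this map inherits from $A$ and $B$; see the survey~\cite{ST}. This
note is about strict singularity, the property, introduced by
T.~Kato~\cite{Kato}, of being bounded below on no infinite-dimensional subspace.

If $A$ and $B$ are non-zero, strict singularity of $L_AR_B$ forces that of $A$
and~$B^*$. M.~Lindstr\"om, E.~Saksman and H.-O.~Tylli~\cite{LST} showed that the
converse fails in general, but holds for operators on $L_p$ and on
$\ell_p\oplus\ell_q$, where $1<p,q<\infty$. M.~Mathieu and
P.~Tradacete~\cite{MT} approached the question through factorization. Their main
theorem \cite[Theorem~5.5]{MT} says that
$L_AR_B\colon\mathcal L(\ell_q,\ell_p)\to\mathcal L(\ell_p,\ell_q)$ is strictly
singular for all $A,B\in\mathcal L(\ell_p,\ell_q)$ with $1<p<q<\infty$. They
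deduce the same conclusion on $\mathcal L(X)$ for approximately
$(\ell_p,\ell_q)$-factorizable coefficients \cite[Theorem~5.7]{MT}.

The proof in~\cite{MT} identifies the spans of block-diagonal sequences of
operators and extends a dichotomy of J.~Holub~\cite{Holub} to subspaces of
$\mathcal K(\ell_p,\ell_q)$. It then compares the subspaces that can occur in
the domain and in the range, with an extra step when an exponent equals~$2$.
Finally, it passes from block-diagonal to general coefficients by an
approximation result from~\cite{SSTJT}. The theorem can also be read off from
the result of~\cite{LST} on $\ell_p\oplus\ell_q$, by placing $A$ and $B$ in a
corner of an operator matrix.\footnote{Results of~\cite{LST} are quoted as they
are reported in~\cite{MT}. To our recollection, the argument in~\cite{LST} for
$\ell_p\oplus\ell_q$ also extracts block-diagonal basic sequences of operators,
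but we have not been able to recheck that text.}

We give a direct proof of both statements (Theorem~\ref{t:main} and
Corollary~\ref{c:factorizable}). Suppose that $C$ is the best constant in an
inequality $\|T\|\le C\|ATB\|$ on an infinite-dimensional subspace, and let
$\frac1r=\frac1p-\frac1q$. If $\|ATB\|=1$, then adding one suitable operator to
$T$ raises $\|T\|^r$ by almost $1$ or more, while $\|ATB\|$ hardly increases.
Hence $C^r+1\le C^r$, which is absurd. No inductive construction, basic sequence
or structure theorem for spaces of operators is needed, and there are no cases
to distinguish. The only results we quote are textbook facts on which
\cite{MT} relies as well. The idea of perturbing an almost extremal element
comes from S.~Delpech's proof of Pitt's theorem~\cite{D}, where it is applied to
vectors; see also the variational proof by M.~Fabian and V.~Zizler~\cite{FZ}.

The last section is a supplement, not needed for the main theorem. In
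\cite[Section~6]{MT} the authors ask for a more concise proof of the $L_p$
theorem of~\cite{LST}. We obtain one (Theorem~\ref{t:Lp}) by combining the same
argument with a factorization theorem of W.~B.~Johnson~\cite{J}.

\section{Preliminaries}\label{s:preliminaries}

\noindent
Scalars may be real or complex. The letters $\mathcal L$, $\mathcal K$ and
$\mathcal S$ stand for the bounded, compact and strictly singular operators. We
use the following classical facts; see \cite[Section~2.c]{LT} and
\cite[Section~2.1]{AK}.
\begin{itemize}
\item[(F1)] $\mathcal S$ is a norm-closed operator ideal containing $\mathcal K$.
\item[(F2)] If $1<p<q<\infty$, then every operator $\ell_p\to\ell_q$ is strictly
singular, and every operator $\ell_q\to\ell_p$ is compact (Pitt's theorem).
\end{itemize}

On each space $\ell_p$ with $1<p<\infty$, let $P_n$ be the projection onto the
first $n$ coordinates and let $Q_n=I-P_n$. Then $Q_n\to0$ uniformly on compact
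sets. So a compact operator $K$ between two such spaces satisfies
$\|Q_nK\|\to0$ and $\|KQ_n\|=\|Q_nK^*\|\to0$, whence
\begin{equation}\label{eq:compact}
P_nKP_n\to K\quad\text{and}\quad Q_nKQ_n\to0\quad\text{in norm.}
\end{equation}

The next observation is known in substance (compare \cite{LS} and
\cite[Section~3]{MT}). We write $f\otimes y$ for the operator $x\mapsto f(x)y$.

\begin{lemma}\label{l:finite}
Suppose that $A$ and $B^*$ are strictly singular, and that $A-A'$ and $B-B'$
have finite rank. Then $L_AR_B-L_{A'}R_{B'}$ is strictly singular.
\end{lemma}

\begin{proof}
Since $ATB-A'TB'=(A-A')TB+A'T(B-B')$, the difference is a finite sum of maps of
the forms
\[
T\mapsto (f\otimes y)TB=(B^*T^*f)\otimes y
\qquad\text{and}\qquad
T\mapsto A'T(g\otimes z)=g\otimes(A'Tz).
\]
The first factors through $B^*$ and the second through $A'$. Both $B^*$ and $A'$
are strictly singular, so (F1) applies.
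\end{proof}

\section{Multiplication operators on $\mathcal L(\ell_q,\ell_p)$}\label{s:main}

\noindent
We need the familiar computation of the norm of a diagonal operator (compare
\cite[Lemma~5.1]{MT}), but only for two blocks.

\begin{lemma}\label{l:two}
Let $1<p\le q<\infty$ and $n\in\mathbb N$.
\begin{itemize}
\item[(a)] If $S,S'\in\mathcal L(\ell_p,\ell_q)$, then
$\|P_nSP_n+Q_nS'Q_n\|\le\max\{\|S\|,\|S'\|\}$.
\item[(b)] If $\frac1r=\frac1p-\frac1q>0$ and $T\in\mathcal L(\ell_q,\ell_p)$,
then $\|T\|^r\ge\|P_nTP_n\|^r+\|Q_nTQ_n\|^r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Call the maximum $m$. As $p\le q$, the image of $x\in\ell_p$ has norm at most
$m(\|P_nx\|_p^q+\|Q_nx\|_p^q)^{1/q}\le m\|x\|_p$.

(b) The map $J=P_n-Q_n$ is an isometry of $\ell_p$ and of $\ell_q$, so the
operator $D=P_nTP_n+Q_nTQ_n=\frac12(T+JTJ)$ has norm at most $\|T\|$. With
$a=\|P_nTP_n\|$ and $b=\|Q_nTQ_n\|$ we have
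\[
\|D\|^p=\sup\{a^ps^p+b^pt^p: s,t\ge0,\ s^q+t^q=1\}=(a^r+b^r)^{p/r},
\]
because $r/p$ and $q/p$ are conjugate exponents.
\end{proof}

\begin{theorem}\label{t:main}
For all $1<p<q<\infty$ and all $A,B\in\mathcal L(\ell_p,\ell_q)$, the operator
$L_AR_B\colon\mathcal L(\ell_q,\ell_p)\to\mathcal L(\ell_p,\ell_q)$ is strictly
singular.
\end{theorem}

\begin{proof}
We may assume that $\|A\|,\|B\|\le1$. Suppose that $L_AR_B$ is bounded below on
an infinite-dimensional subspace $M$, so that
\[
C=\sup\{\|T\|:T\in M,\ \|ATB\|=1\}<\infty .
\]
Put $A_n=Q_nAQ_n$ and $B_n=Q_nBQ_n$. By (F2), $A$ and $B^*$ are strictly
singular. Hence so is $L_AR_B-L_{A_n}R_{B_n}$, by Lemma~\ref{l:finite}. This
difference is therefore not bounded below on $\{U\in M:P_nUP_n=0\}$, which has
finite codimension in $M$, whereas $L_AR_B$ is. So for each $n$ there is
$U_n\in M$ with
\[
P_nU_nP_n=0,\qquad \|AU_nB\|=1,\qquad \|AU_nB-A_nU_nB_n\|\le\tfrac1n .
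\]
Write $S_n=A_nU_nB_n$. Then $S_n=Q_nS_nQ_n$ and
$\|Q_nU_nQ_n\|\ge\|S_n\|\to1$.

Fix $T\in M$ such that $S=ATB$ has norm one. By (F2), $T$ and $S$ are compact.
By \eqref{eq:compact} and the two parts of Lemma~\ref{l:two}, as $n\to\infty$,
\begin{align*}
\|A(T+U_n)B\|&=\|P_nSP_n+S_n\|+o(1)\le 1+o(1),\\
\|T+U_n\|^r&\ge\|P_nTP_n\|^r+\|Q_nTQ_n+Q_nU_nQ_n\|^r\ge\|T\|^r+1-o(1).
\end{align*}
Since $T+U_n\in M$, we have $\|T+U_n\|\le C\|A(T+U_n)B\|$, and therefore
$\|T\|^r+1\le C^r$. Taking the supremum over $T$ gives $C^r+1\le C^r$, a
contradiction.
\end{proof}

In the terminology of~\cite{MT}, an operator on a Banach space $X$ is
\emph{approximately $(\ell_p,\ell_q)$-factorizable} if it is a norm limit of
compositions $X\to\ell_p\to\ell_q\to X$ of bounded operators.

\begin{corollary}\label{c:factorizable}
Let $1<p<q<\infty$. If $A,B\in\mathcal L(X)$ are approximately
$(\ell_p,\ell_q)$-factorizable, then $L_AR_B$ is strictly singular on
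$\mathcal L(X)$.
\end{corollary}

\begin{proof}
The map $(A,B)\mapsto L_AR_B$ is norm continuous. By (F1), we may thus assume
that $A=A_3A_2A_1$ and $B=B_3B_2B_1$ are themselves such compositions. Then
$ATB=A_3\bigl(A_2(A_1TB_3)B_2\bigr)B_1$, so $L_AR_B$ factors through
$L_{A_2}R_{B_2}$, which is strictly singular by Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
The range $1<p<q<\infty$ is that of \cite[Section~5]{MT}. One cannot allow
$p=1$ in Theorem~\ref{t:main}. Indeed, if $B\colon\ell_1\to\ell_q$ is a quotient
map and $Ay\ne0$, then $L_AR_B$ is bounded below on
$\{f\otimes y:f\in\ell_q^*\}$.
\end{remark}

\section{Multiplication operators on $\mathcal L(L_p)$}\label{s:Lp}

\noindent
Write $L_p=L_p[0,1]$ and, for $2<p<\infty$, let $i\colon L_p\to L_2$ be the
inclusion. In this section only, we use the following further results.
\begin{itemize}
\item[(F3)] Let $1<p<\infty$. Then $\mathcal S(\ell_p)=\mathcal K(\ell_p)$
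\cite[p.~76]{LT}, and $A^*$ is strictly singular for every
$A\in\mathcal S(L_p)$ \cite{W}.
\item[(F4)] Let $2<p<\infty$. Every semi-normalised sequence $(f_n)$ in $L_p$
with $\|f_n\|_2\to0$ has a subsequence equivalent to the unit vector basis of
$\ell_p$, and $iA$ is compact for every $A\in\mathcal S(L_p)$. Both facts come
from the Kadec--Pe{\l}czy\'nski dichotomy \cite{KP}; see \cite[Section~1]{JS}.
\item[(F5)] Let $2<p<\infty$. If $Z$ is a Banach space,
$V\in\mathcal L(Z,L_p)$ and $iV$ is compact, then $V$ factors through
$\ell_p$ \cite{J}.
\end{itemize}

The idea of inserting an intermediate space before applying (F5) is taken from
\cite[Theorem~6.2]{MT}. There the space is built by interpolation; a simpler
one is enough here.

\begin{lemma}\label{l:factor}
Let $2<p<\infty$ and $A\in\mathcal S(L_p)$. Then $A=A_2A_1$ with
$A_1\in\mathcal S(L_p,\ell_p)$ and $A_2\in\mathcal L(\ell_p,L_p)$. Moreover,
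$\|A_1f_n\|\to0$ whenever $(f_n)$ is bounded in $L_p$ and $\|f_n\|_2\to0$.
\end{lemma}

\begin{proof}
As $iA$ is compact, there are mutually orthogonal finite-rank orthogonal
projections $E_0,E_1,\dots$ on $L_2$, summing strongly to the identity, with
$\|E_kiA\|\le4^{-k}$ for $k\ge1$. The operators $K_1=\sum_k2^kE_kiA$ and
$K_2=\sum_k2^{-k}E_k$ are compact, and $iA=K_2K_1$. Let $Z$ be the closure of
$\{(Af,K_1f):f\in L_p\}$ in $L_p\oplus L_2$, and put $V(y,z)=y$ for
$(y,z)\in Z$. Then $iV(y,z)=K_2z$, so $iV$ is compact. By (F5), $V=A_2V_1$ with
$V_1\colon Z\to\ell_p$ and $A_2\colon\ell_p\to L_p$. The operator
$A_1f=V_1(Af,K_1f)$ is strictly singular by (F1), and $A=A_2A_1$.

If the last assertion failed, (F4) would give a sequence $(f_n)$, equivalent to
the unit vector basis of $\ell_p$, with $\inf_n\|A_1f_n\|>0$. But this sequence
is weakly null, and $A_1$ is compact on its closed span by (F3).
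\end{proof}

\begin{theorem}[{\cite[Theorem~2.9]{LST}}]\label{t:Lp}
If $1<p<\infty$ and $A,B\in\mathcal S(L_p)$, then $L_AR_B$ is strictly singular
on $\mathcal L(L_p)$.
\end{theorem}

\begin{proof}
If $p=2$, then $A$ and $B$ are norm limits of finite-rank operators, and hence
so is $L_AR_B$. The isometry $T\mapsto T^*$ turns $L_AR_B$ into
$L_{B^*}R_{A^*}$, so by (F3) we may assume that $p>2$. Write $A=A_2A_1$ and
$B=B_2B_1$ as in Lemma~\ref{l:factor}. After rescaling $A$ and $B$, all four
factors have norm at most one.

Identify $L_2$ with $\ell_2$ by means of the normalised Haar system. Let $H_n$
be the projection on $L_p$ that deletes the first $n$ Haar coefficients; thus
$\|H_n\|\le2$ and $iH_n=Q_ni$. For $T\in\mathcal L(L_p)$ put
$\widehat T=iTB_2\colon\ell_p\to\ell_2$, a compact operator by (F2).

Suppose that $\|ATB\|\ge c\|T\|$ for some $c>0$ and all $T$ in an
infinite-dimensional subspace $M$. By (F3), Lemma~\ref{l:finite} applies with
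$A'=A_2Q_nA_1H_n$ and $B'=B_2Q_nB_1$. As before, it gives $U_n\in M$ with
\[
P_n\widehat U_nP_n=0,\qquad\|U_n\|=1,\qquad\|AU_nB-A_2W_nB_1\|\to0,
\]
where $W_n=Q_nA_1H_nU_nB_2Q_n$. Each $W_n$ lies in
$\mathcal S(\ell_p)=\mathcal K(\ell_p)$ and has norm at most~$2$, and
$\liminf\|W_n\|\ge c$.

Choose unit vectors $x_n\in\ell_p$ with $\liminf\|W_nx_n\|\ge c$. The functions
$f_n=H_nU_nB_2Q_nx_n$ are bounded in $L_p$ and satisfy
$\liminf\|A_1f_n\|\ge c$. Hence $\liminf\|f_n\|_2>0$ by Lemma~\ref{l:factor}.
Since $if_n=Q_n\widehat U_nQ_nx_n$, it follows that
\[
\delta=\liminf\|Q_n\widehat U_nQ_n\|>0 .
\]

Now consider the set
\[
\Omega=\bigl\{T\in M:\|ATB-A_2WB_1\|<1\text{ for some }
W\in\mathcal K(\ell_p)\text{ with }\|W\|\le2\bigr\}.
\]
It contains $0$ and its elements have norm at most $3/c$, so
$C=\sup_{T\in\Omega}\|\widehat T\|$ is finite. Fix $T\in\Omega$ and a
corresponding $W$. The compact operator $W_n'=P_nWP_n+W_n$ has norm at most $2$
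by Lemma~\ref{l:two}(a), and \eqref{eq:compact} gives
\[
\|A(T+U_n)B-A_2W_n'B_1\|\longrightarrow\|ATB-A_2WB_1\|<1 .
\]
Thus $T+U_n\in\Omega$ for all large $n$. With $\frac1r=\frac12-\frac1p$,
Lemma~\ref{l:two}(b) and \eqref{eq:compact} yield
\[
C^r\ge\liminf\|\widehat T+\widehat U_n\|^r\ge\|\widehat T\|^r+\delta^r .
\]
Taking the supremum over $T\in\Omega$ gives $C^r\ge C^r+\delta^r$, a
contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{l:factor} also recovers \cite[Theorem~6.9]{MT}, according to which
$L_AR_B$ factors through $\mathcal K(\ell_p)$ for $A,B\in\mathcal S(L_p)$ and
$p\ne2$. For $p>2$ we have $ATB=A_2(A_1TB_2)B_1$, and
$A_1TB_2\in\mathcal S(\ell_p)=\mathcal K(\ell_p)$. The case $p<2$ follows by
taking adjoints.
\end{remark}

\end{document}
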